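\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Statistical behavior of time-periodic reaction--diffusion equations on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
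\maketitle

\begin{abstract}
By a theorem of Gallay and Slijep\v{c}evi\'c, every bounded solution of $u_t=u_{xx}+f(u)$ on the real line spends almost all of its time near steady states. The proof uses an energy, which is lost when $f$ depends on time. We prove the corresponding theorem for $u_t=u_{xx}+f(t,u,u_x)$, where $f$ is $C^2$, periodic in $t$ and even in $u_x$. Every invariant probability measure of the period map is supported on fixed points. Hence every bounded solution approaches the set of periodic solutions, locally uniformly, along a set of times of density one. No condition beyond boundedness is imposed at spatial infinity.

It follows that there are no bounded subharmonic solutions and that the topological entropy is zero. We also show that the bounded periodic solutions project injectively into the plane, and that each of them is spatially constant, spatially periodic, a symmetric pulse or a monotone front.

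The main step is an intersection principle: two distinct solutions in the supports of invariant measures are never tangent. Since zero numbers may be infinite, we obtain it by counting nodal domains and by estimating the flux of zeros from infinity.
\end{abstract}

\section{Introduction}

Scalar parabolic equations in one space variable owe their simple dynamics to two structures, the energy and the zero number. Periodic forcing destroys the first and leaves the second intact. On bounded domains the second is enough. Every bounded solution of
\begin{equation}\label{RD}
u_t=u_{xx}+f(t,u),\qquad f(t+1,u)=f(t,u),
\end{equation}
on a circle, or on an interval with separated boundary conditions, converges to a $1$-periodic solution \cite{CM,BPS}.

On the real line both quantities are typically infinite, and convergence fails even without forcing. The $\omega$-limit set of a bounded solution of $u_t=u_{xx}+f(u)$, taken in the locally uniform topology, may contain nonstationary solutions \cite{ER,Po1}. The general result that survives is due to Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2}. Every bounded solution spends almost all of its time near steady states, so its $\omega$-limit set contains one, and invariant measures are supported on steady states. Their proof is based on the local balance of energy. See \cite{Po2} for a survey.

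To our knowledge it has remained open whether this theorem has a counterpart for \eqref{RD} on $\R$, and even whether the $\omega$-limit set of a bounded solution must contain a periodic solution. The available results restrict the solution at spatial infinity. Feireisl and Pol\'a\v{c}ik \cite{FP} proved convergence for solutions that are precompact in $C_0(\R)$, assuming $f(t,0)=0$ and $f_u(t,0)<0$. Ding and Matano treated nonnegative compactly supported data \cite{DM1} and front-like data \cite{DM2}. Two obstacles are pointed out in the introduction of \cite{DM1}: energy methods do not apply, and there is no classification of periodic solutions to replace the phase portrait of $q''+f(q)=0$.

Our approach comes from the work of Cheng, Zhang and Zhou \cite{CZZ} on nested invariant cones. They study the recurrent dynamics as a whole and prove an intersection principle: the difference of two distinct recurrent points never lies on the boundary of a cone. For parabolic equations on the circle they deduce planar embeddings and zero entropy. On the line there are no cones of finite rank to work with, but the principle keeps a local meaning, namely that the difference of the two solutions has no multiple zero. We prove it in this form for the supports of invariant measures of
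\begin{equation}\label{eq}
u_t=u_{xx}+f(t,u,u_x),\qquad x\in\R,
\end{equation}
where $f$ is $1$-periodic in $t$ and even in $u_x$. This class contains \eqref{RD}.

Our first result says that every invariant measure of the period map is supported on $1$-periodic solutions (Theorem~\ref{A}). Every bounded solution therefore spends almost all of its time near such solutions, which answers the question above (Theorem~\ref{B}). We then show that the bounded periodic solutions form a planar phase portrait, with the same four kinds of orbits as in the autonomous case (Theorem~\ref{C}). Finally, the entropy is zero and there are no subharmonic solutions (Theorem~\ref{D}). None of these results needs a sign or nondegeneracy condition on $f$.

The closest earlier use of zero numbers is due to Slijep\v{c}evi\'c \cite{Sl}, who introduced the balance between the flux and the dissipation of zeros, averaged over invariant measures. Under a nondegeneracy condition he obtained a planar projection for measures on the line that are invariant under both time and space translations. Such measures do not describe what happens in a fixed bounded window, because the window has density zero in space. Here only invariance in time is assumed, and the difficulty is that zeros could stream in from infinity and be annihilated in the window at a constant rate.

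We exclude this by studying the averaged behavior of an invariant measure as $x\to\pm\infty$, which we call its far field. The main technical result is a far-field dichotomy (Theorem~\ref{dich}), proved in three stages. First, a count of nodal domains shows that far fields consist of solutions that are periodic in both variables. Second, each such solution that depends on $x$ belongs to a two-parameter family. Third, averaging over this family produces a bounded monotone flux, which plays the part of the energy flux in \cite{GS1}. Apart from trivial cases, the far field then consists of spatially constant solutions that are not linearly unstable. Such a background cannot sustain a stream of zeros.

The plan is as follows. Section~\ref{S2} fixes notation and Section~\ref{S3} states the results. The far-field dichotomy is proved in Section~\ref{S4}, and the intersection principle and the main theorems in Section~\ref{S5}. Section~\ref{S6} contains an application. Appendix~\ref{appA} proves some local facts on multiple zeros, and Appendix~\ref{appB} shows that evenness in $u_x$ cannot be dropped.

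\section{Parabolic equations on the real line}\label{S2}

In this section $f\in C^2(\R^3)$ is $1$-periodic in $t$. All solutions are classical.

\subsection{Basic dynamical notions}

We call a solution of \eqref{eq} \textit{bounded} if $u$ and $u_x$ are bounded. For \eqref{RD}, a bound on $u$ gives a bound on $u_x$ away from the initial time. Let $\cA_M$ and $\cA_M^+$ be the sets of solutions with $|u|,|u_x|\le M$ on $\R^2$ and on $(0,\infty)\times\R$, respectively. Both carry the topology of locally uniform convergence.

By interior $L^p$ and Schauder estimates \cite{LSU}, applied to $u$ and to $u_x$, these spaces are compact and metrizable. On $\cA_M$ the derivatives $u_x,u_{xx},u_{xxx},u_t,u_{xt}$ are uniformly bounded, and they converge locally uniformly whenever $u$ does. Put
\[
\tau u(t,x)=u(t+1,x),\quad \sigma_au(t,x)=u(t,x+a),\quad \rho_au(t,x)=u(t,2a-x).
\]
The \textit{period map} $\tau$ and the translations $\sigma_a$ are homeomorphisms of $\cA_M$. So are the reflections $\rho_a$ when $f$ is even in $u_x$. The set $\omega(u)$ consists of the limit points of $\tau^nu$ as $n\to+\infty$, and $u$ is \textit{recurrent} if $u\in\omega(u)$.

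Let $\cP$ be the set of bounded solutions on $\R^2$ with $\tau u=u$, and let $\cP_M=\cP\cap\cA_M$. We write $\cF$ for the set of \textit{flat} elements of $\cP$, those independent of $x$. We write $\cS$ for the set of \textit{patterns}, the elements of $\cP$ that are periodic in $x$ and not flat. Set
\[
\lambda(p)=\int_0^1\partial_2f(t,p(t),0)\,dt\quad(p\in\cF),\qquad \cF^-=\{p\in\cF:\lambda(p)\le0\}.
\]

\begin{defn}
An \textit{invariant measure} is a $\tau$-invariant Borel probability measure on some $\cA_M$. It is \textit{homogeneous} if it is also invariant under every $\sigma_a$. A \textit{far field} of an invariant measure $\mu$ is a weak$^*$ limit point, as $R\to+\infty$, of
\[
\frac1R\int_0^R(\sigma_x)_*\mu\,dx\qquad\text{or}\qquad\frac1R\int_{-R}^0(\sigma_x)_*\mu\,dx.
\]
\end{defn}

Far fields exist on both sides by compactness, and they are homogeneous.

\subsection{Notions about tangencies}

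For $u,v\in\cA_M$, the difference $w=u-v$ solves
\begin{equation}\label{lin}
w_t=w_{xx}+b\,w_x+c\,w,
\end{equation}
where
\[
b=\int_0^1\partial_3f(t,v+rw,v_x+rw_x)\,dr,\qquad c=\int_0^1\partial_2f(t,v+rw,v_x+rw_x)\,dr.
\]
Fix $K=K(M)\ge1$ which bounds $w,w_x,w_{xx},w_t,w_{xt}$, as well as $b,c$ and their first derivatives, for all such pairs.

A \textit{multiple zero} of $w$ is a point where $w=w_x=0$. Equivalently, it is a point where
\[
E_{t,x}(w):=w_x(t,x)+i\,w(t,x)\in\C
\]
vanishes. We abbreviate $E=E_{0,0}$. A \textit{nodal domain} of $w$ is a connected component of $\{w\ne0\}\subset\R^2$.

We use the following standard facts \cite{An,Ch}. Let $w\not\equiv0$ be any solution of \eqref{lin} on $\R^2$ with $|w|\le C(1+|x|)$.
\begin{enumerate}[(Z1)]
\item For every $t$, the zeros of $w(t,\cdot)$ are isolated.
\item Suppose $w(t,x_1)$ and $w(t,x_2)$ are nonzero for $t\in[t_1,t_2]$. Then the number $z(t)$ of zeros of $w(t,\cdot)$ in $(x_1,x_2)$ is nonincreasing on $[t_1,t_2]$. If one of these zeros is multiple at time $t_0$, then $z(t')>z(t'')$ for $t_1\le t'<t_0<t''\le t_2$. If $w,b,c$ have a common period in $x$, the same statements hold for the number of zeros per period.
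\end{enumerate}

For a rectangle $Q=[t_1,t_2]\times[x_1,x_2]$ we call $\{t=t_1\}$ its bottom, $\{t=t_2\}$ its top, and the other two edges its sides. We orient $\partial Q$ so that $x$ increases along the bottom.

\begin{defn}
Two solutions $u,v\in\cA_M$ are \textit{tangent} if $u\ne v$ and $u-v$ has a multiple zero. A rectangle $Q$ is \textit{dropping} for $w$ if $w$ has no zeros on its sides, has only simple zeros on its top and bottom, and $z(t_1)>z(t_2)$.
\end{defn}

The next lemma is proved in Appendix~\ref{appA}. Parts (i) and (ii) are variants of known facts; compare \cite{DuM,Sl}.

\begin{lem}\label{local}
Let $u\ne v$ belong to $\cA_M$. Put $w=u-v$ and $W(t,x)=E_{t,x}(w)$.
\begin{enumerate}[{\rm(i)}]
\item Multiple zeros of $w$ are isolated, and each lies inside arbitrarily small dropping rectangles. The set of tangent pairs is open in $\cA_M\times\cA_M$.
\item If $W\neq0$ on the boundary of a rectangle $Q$, then $\oint_{\partial Q}\im(dW/W)\ge0$. Equality holds only if $w$ has no multiple zero in $Q$.
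\item If $Q$ is dropping, there is a nodal domain $D$ which contains the open segment between two consecutive zeros on the bottom of $Q$ and satisfies $D\cap\{t\ge t_1\}\subset Q$.
\end{enumerate}
\end{lem}

\section{Hypotheses and main results}\label{S3}

\subsection{Hypotheses}

\begin{enumerate}[\bf(H1)]
\item $f\in C^2(\R^3)$ and $f(t+1,\xi,\eta)=f(t,\xi,\eta)$.
\item $f(t,\xi,-\eta)=f(t,\xi,\eta)$.
\end{enumerate}

\begin{rmk}
Hypothesis (H2) is automatic for \eqref{RD}. Any period can be reduced to $1$ by parabolic scaling.
\end{rmk}

\subsection{Main results}

\begin{main}\label{A}
Let {\rm(H1)} and {\rm(H2)} hold. Then the support of every invariant measure is contained in $\cP$.
\end{main}

For the Cauchy problem this has the following consequence. We regard $\cP_M$ as a subset of $\cA_M^+$ by restriction.

\begin{main}\label{B}
Let {\rm(H1)} and {\rm(H2)} hold, and let $\cA_M^+\neq\emptyset$. For every neighborhood $\cU$ of $\cP_M$ in $\cA_M^+$,
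\begin{equation}\label{dens}
\lim_{N\to\infty}\ \sup_{u\in\cA_M^+}\ \frac1N\,\#\{0\le n<N:\tau^nu\notin\cU\}=0.
\end{equation}
In particular, for every $u\in\cA_M^+$ there is a set of integers of density one along which $\operatorname{dist}(\tau^nu,\cP_M)\to0$, and $\omega(u)$ contains a $1$-periodic solution.
\end{main}

\begin{rmk}
Since $\cA_M^+$ is mapped into itself by $\tau$ and $\sigma_a$, the limit \eqref{dens} is uniform in the starting time and in the position of the window. The exceptional times cannot be removed, as the autonomous examples in \cite{ER,Po1} show.
\end{rmk}

The next result describes the possible periodic limits.

\begin{main}\label{C}
Let {\rm(H1)} and {\rm(H2)} hold. Then no two elements of $\cP$ are tangent. In particular, $q\mapsto(q(0,0),q_x(0,0))$ is injective on $\cP$ and maps each $\cP_M$ homeomorphically onto a compact subset of $\R^2$. Every $q\in\cP$ is of exactly one of the following types:
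\begin{enumerate}[{\rm(a)}]
\item $q$ is flat;
\item $q$ is a pattern, it is symmetric about each point of a set $a+L\Z$, and $q_x(t,x)\ne0$ for $x\notin a+L\Z$;
\item $q$ is symmetric about one point $a$, $q_x(t,x)\ne0$ for $x\ne a$, and $q$ tends to an element of $\cF^-$ as $|x|\to\infty$;
\item $q_x$ never vanishes, and $q$ tends to elements of $\cF^-$ as $x\to\pm\infty$.
\end{enumerate}
\end{main}

\begin{rmk}
These types correspond to the equilibria and to the closed, homoclinic and heteroclinic orbits of $q''+f(q)=0$. In contrast with \cite{FP}, no limit at spatial infinity is assumed.
\end{rmk}

\begin{main}\label{D}
Let {\rm(H1)} and {\rm(H2)} hold. Then $\tau$ has zero topological entropy on $\cA_M$, and each of its minimal sets is a fixed point. Every $u\in\cA_M$ that is almost periodic in $t$, locally uniformly in $x$, is $1$-periodic. In particular, $\tau^ku=u$ with $k\ge1$ implies $\tau u=u$.
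\end{main}

\section{Far-field dichotomy of invariant measures}\label{S4}

In this section and the next we assume (H1) and (H2). The following theorem is the main ingredient in the proofs.

\begin{thm}[Far-field dichotomy]\label{dich}
Let $\mu$ be an ergodic invariant measure. Then at least one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $\mu$ is the Dirac mass at an element of $\cF\cup\cS$;
\item every far field of $\mu$ is concentrated on $\cF^-$.
\end{enumerate}
\end{thm}

We count nodal domains in Subsection~\ref{ss1} and use the count to describe homogeneous measures in Subsection~\ref{ss2}. Families of patterns are constructed in Subsection~\ref{ss3} and compared with invariant measures in Subsection~\ref{ss4}. The theorem is proved in Subsection~\ref{ss5}.

\subsection{Counting nodal domains}\label{ss1}

Let $N_\varepsilon(w;R)$ be the number of nodal domains of $w$ that contain a point of $[-R,R]^2$ at which $|w|\ge\varepsilon$. For $u,v\in\cA_M$, with $b,c$ as in \eqref{lin}, define
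\[
\bar c(t,x)=\int_0^1c(t-s,x)\,ds,\qquad g(t,x)=\int_0^1(1-s)\,c(t-s,x)\,ds,
\]
\[
V_{u,v}=\bar c+b^2+2g_x^2.
\]
Then $g_t=c-\bar c$ and $|g|,|g_x|\le K$.

\begin{prop}\label{count}
There is $A=A(M)$ with the following property. For $\varepsilon>0$ and $\theta\in(0,1]$ there is $R_0$ such that, for all $u,v\in\cA_M$ and $R\ge R_0$,
\[
N_\varepsilon(u-v;R)\le\frac2{\theta R}\int_{-2R}^R\int_{-AR}^{AR}(\theta+V_{u,v})_+^{3/2}\,dx\,dt.
\]
\end{prop}

As in Pleijel's argument \cite{Pl}, we show that each nodal domain takes up a definite share of the integral. The one-dimensional inequality behind this goes back to Keller \cite{Ke}.

\begin{proof}
Let $w=u-v$ and $V=V_{u,v}$. We may assume $\varepsilon\le K$. Put $\kappa=1+K+K^2+2(K+1)^2$ and $A=1+3\kappa$. For $t\in[-2R,R]$ define
\[
r(t)=R+\kappa(R-t)\in[R,AR],\qquad h=g+(|x|-r(t))_+,
\]
and $\Theta=(\theta+V)_+\mathbf 1_{\{|x|\le AR\}}$. The expression $c-h_t+2h_x^2+b^2$ equals $V$ for $|x|<r(t)$. For $|x|>r(t)$ it is at most $K-\kappa+2(K+1)^2+K^2=-1$. Hence
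\begin{equation}\label{pot}
c-h_t+2h_x^2+b^2\le\Theta-\theta\quad\text{a.e.}
\end{equation}

Let $D$ be a nodal domain with a point $(t_0,x_0)\in[-R,R]^2$ at which $|w|\ge\varepsilon$. Write $D_t$ for its section at time $t$, and set
\[
\psi=e^{-h}w\mathbf 1_D,\qquad I(t)=\int_\R\psi^2\,dx.
\]
Since $w=0$ on $\partial D$, the function $\psi$ is Lipschitz. It decays exponentially in $x$ together with its first derivatives, so $I$ is Lipschitz. The set $D_t$ is a union of open intervals, and $w$ vanishes at their finite endpoints. Integrating by parts on these intervals and using \eqref{pot}, we get for a.e.\ $t$
\begin{align*}
\tfrac12I'&=-\int\psi_x^2+\int b\,\psi\psi_x+\int(c-h_t+h_x^2+bh_x)\psi^2\\
&\le-\tfrac12\int\psi_x^2+\int(c-h_t+2h_x^2+b^2)\psi^2
\le-\tfrac12\int\psi_x^2+\int\Theta\psi^2-\theta I.
\end{align*}
From $\|\psi\|_\infty^2\le\|\psi\|_2\|\psi_x\|_2$ we have $\int\psi^6\le I^2\int\psi_x^2$. The inequalities of H\"older and Young then give
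\[
\int\Theta\psi^2\le\Bigl(I\int_{D_t}\Theta^{3/2}\Bigr)^{2/3}\Bigl(\int\psi_x^2\Bigr)^{1/3}
\le\tfrac23I\int_{D_t}\Theta^{3/2}+\tfrac13\int\psi_x^2.
\]
Thus $I'\le2\bigl(\int_{D_t}\Theta^{3/2}-\theta\bigr)I$. Since $t_0+2R\ge R$, Gronwall's lemma yields
\[
I(t_0)\le I(-2R)\exp\Bigl(-2\theta R+2\int_{-2R}^R\int_{D_t}\Theta^{3/2}\,dx\,dt\Bigr).
\]

Now $I(-2R)\le K^2e^{2K}(2AR+1)$. For $|x-x_0|\le\varepsilon/(2K)$ we have $|w(t_0,x)|\ge\varepsilon/2$ and $h(t_0,x)\le K+1$. So $I(t_0)$ is bounded below by a positive constant depending only on $\varepsilon$ and $K$. For $R\ge R_0(M,\varepsilon,\theta)$ it follows that
\[
\int_{-2R}^R\int_{D_t}\Theta^{3/2}\,dx\,dt\ge\frac{\theta R}2.
\]
Distinct nodal domains are disjoint, and summing over them proves the proposition.
\end{proof}

Tangencies are related to this count as follows.

\begin{lem}\label{visits}
Let $u_0,v_0\in\cA_M$ be tangent. There are an open neighborhood $\cU$ of $(u_0,v_0)$, a number $\varepsilon>0$ and $R_1\in\N$ such that, for all $u,v\in\cA_M$ and $R\in\N$,
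\[
\#\{(n,k)\in\Z^2:|n|,|k|\le R,\ (\tau^n\sigma_ku,\tau^n\sigma_kv)\in\cU\}\le N_\varepsilon(u-v;R+R_1).
\]
\end{lem}

\begin{proof}
Take a dropping rectangle $Q\subset[-R_1,R_1]^2$ for $u_0-v_0$ whose edges are shorter than $1$. Simple zeros persist under $C^1$-small perturbations. We can therefore choose $\cU$ and $\varepsilon$ so that, for every pair in $\cU$, the rectangle $Q$ is dropping for the difference, and the difference has modulus at least $\varepsilon$ somewhere between any two consecutive zeros on the bottom.

For each $(n,k)$ counted on the left, $Q+(n,k)$ is dropping for $u-v$. Lemma~\ref{local}(iii) assigns to it a nodal domain counted on the right. Suppose two such rectangles $Q',Q''$, with bottoms at times $t'\le t''$, were assigned the same domain $D$. Then $D\cap\{t\ge t'\}\subset Q'$ would meet $Q''$. This is impossible, because the rectangles are disjoint.
\end{proof}

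\subsection{Structure of homogeneous measures}\label{ss2}

Let $\Sigma(u)=\{a\in\R:\rho_au=u\}$ be the set of centers of symmetry of $u$.

\begin{prop}\label{homog}
If $\mu$ is homogeneous, then $\mu$-almost every solution belongs to $\cF\cup\cS$. Moreover, for every pattern $q$ we have $\Sigma(q)=a+L\Z$ for some $a\in\R$ and $L>0$, and $\{q_x=0\}=\R\times\Sigma(q)$.
\end{prop}

The proof needs a lemma which will be used again in Section~\ref{S5}. Its first half is the reflection argument of Chen and Matano \cite{CM}.

\begin{lem}\label{rigid}
Let $u\in\cA_M$ be recurrent, and suppose that $u$ is tangent to none of the solutions $\rho_au$ and $\sigma_a\tau u$, $a\in\R$. Then $\tau u=u$ and $\{u_x=0\}=\R\times\Sigma(u)$. The set $\Sigma(u)$ is empty, a point, a set $a+L\Z$, or $\R$.
\end{lem}

\begin{proof}
If $u_x(t,a)=0$, then $u-\rho_au$ has a multiple zero at $(t,a)$, so $u=\rho_au$. Hence $\{u_x=0\}=\R\times\Sigma(u)$. The set $\Sigma(u)$ is closed and symmetric about each of its points, so it has one of the listed forms. To prove $\tau u=u$, choose $n_k\to+\infty$ with $\tau^{n_k}u\to u$.

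(i) Suppose there is $a\in\Sigma(u)$. If $\tau u\ne u$, then $u(t+1,a)-u(t,a)$ never vanishes, since a zero would be a tangency. So $u(n,a)$ is strictly monotone in $n$, contrary to $u(n_k,a)\to u(0,a)$.

(ii) Suppose $\Sigma(u)=\emptyset$. After a reflection we may assume $u_x>0$. The limits $\alpha(t)=u(t,-\infty)$ and $\beta(t)=u(t,+\infty)$ belong to $\cA_M$, so they solve $y'=f(t,y,0)$. Solutions of this equation do not cross. Hence the sequences $\alpha(n)$ and $\beta(n)$ are monotone.

Put $y_0=u(0,0)$. We have $\alpha(0)<y_0$, and $\alpha(n_k)<u(n_k,-1)<y_0$ for large $k$. Thus $\alpha(n)<y_0$ for all $n\ge0$, and likewise $\beta(n)>y_0$. The set
\[
O=\bigl\{(t,y):\max\{\alpha(t),\alpha(t+1)\}<y<\min\{\beta(t),\beta(t+1)\}\bigr\}
\]
therefore contains $(n,y_0)$ for all $n\ge0$. It is the region between two solutions of the ordinary differential equation, so it is connected.

Define a continuous function $P$ by $P(t,u(t,x))=u_x(t,x)$. Then $P(n_k,y_0)\to P(0,y_0)$, so $P(n,y_0)$ is not strictly monotone in $n\geq0$. Hence $P(t+1,y)-P(t,y)$ vanishes somewhere in $O$. This means that $u-\sigma_a\tau u$ has a multiple zero for some $a$. Consequently $u=\sigma_a\tau u$, and $u(n,0)=u(0,-na)$ for all $n$. Since $u_x>0$ and $u(n_k,0)\to u(0,0)$, we conclude that $a=0$.
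\end{proof}

\begin{proof}[Proof of Proposition~\ref{homog}]
We first show that if $\mu,\mu'$ are homogeneous, then $\supp\mu\times\supp\mu'$ contains no tangent pair. For this we compare an area with a perimeter, in the manner of Burton and Keane \cite{BK}; see \cite{Sl} for a different argument under a nondegeneracy condition.

Let $\cU$ be the neighborhood of a tangent pair given by Lemma~\ref{visits}. By Proposition~\ref{count} with $\theta=1$, the count in that lemma is at most $CR$ for large $R$, uniformly in $u,v$. Integration against $\mu\times\mu'$ gives
\[
(2R+1)^2\,(\mu\times\mu')(\cU)\le CR.
\]
So $(\mu\times\mu')(\cU)=0$, and the pair is not in the support.

Taking $\mu'=\mu$ and $\mu'=(\rho_a)_*\mu$, we see that Lemma~\ref{rigid} applies to every recurrent $u\in\supp\mu$. By Poincar\'e's recurrence theorem, almost every $u$ is recurrent under both $\tau$ and $\sigma_1$. For such $u$, the function $u(0,\cdot)$ cannot be strictly monotone on a right half-line. Hence $\Sigma(u)$ is $\R$ or a set $a+L\Z$, and $u\in\cF\cup\cS$.

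Finally, a pattern is a recurrent point in the support of the uniform measure on its translates. This measure is homogeneous, so Lemma~\ref{rigid} applies to the pattern. Its derivative in $x$ has infinitely many zeros at each time and is not identically zero, which gives the last assertion.
\end{proof}

\subsection{Families of patterns}\label{ss3}

In the autonomous case the closed orbits of $q''+f(q)=0$ fill an open set, and they surround every equilibrium with $f'>0$. These facts underlie the phase-plane arguments for autonomous equations on $\R$; see, for example, \cite{PP}. The next two lemmas are their periodic counterparts.

We use the following setting. Let $Y$ be the space of functions $U(t,y)$ in $L^4((\R/\Z)\times(\R/2\Z))$ that are even in $y$. Let $X$ consist of those $U\in Y$ with $U_t,U_y,U_{yy}\in L^4$. By parabolic $L^p$ theory \cite{LSU}, the operator $\partial_t-\ell^{-2}\partial_y^2+1$ is an isomorphism $X\to Y$ for every $\ell>0$. The map $U\mapsto(U,U_y)$ is bounded from $X$ into a H\"older space, hence compact into the continuous functions. By (H1) and (H2),
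\[
F(U,\ell)=U_t-\ell^{-2}U_{yy}-f(t,U,U_y/\ell)
\]
is then a $C^2$ map $X\times(0,\infty)\to Y$, and $F_U$ is Fredholm of index $0$. If $F(U,\ell)=0$, then $U(t,x/\ell)$ is a classical solution and belongs to $\cF\cup\cS$.

Given a curve $(U^s,\ell^s)$ of zeros of $F$, we write
\begin{equation}\label{fam}
q^{s,y}(t,x)=U^s(t,y+x/\ell^s),\qquad \zeta_t(s,y)=U^s_y(t,y)/\ell^s+iU^s(t,y).
\end{equation}
Note that $E_{t,x}(q^{s,y})=\zeta_t(s,y+x/\ell^s)$.

\begin{lem}\label{family}
Let $q\in\cS$. Then $E(q)$ is an interior point of $E(\cS)$. Moreover, there is a homogeneous, $\rho_0$-invariant measure $m$ with $q\in\supp m$ and
\begin{equation}\label{moment}
\sup_{z\in\C,\ (t,x)\in\R^2}\ \int|z-E_{t,x}(v)|^{-3/2}\,dm(v)<\infty.
\end{equation}
\end{lem}

\begin{proof}
We treat all translates of $q$ at once, so by Proposition~\ref{homog} we may assume $\Sigma(q)=L\Z$. Consider the linearized equation
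\begin{equation}\label{var}
\varphi_t=\varphi_{xx}+\partial_3f(t,q,q_x)\varphi_x+\partial_2f(t,q,q_x)\varphi.
\end{equation}

We claim that \textit{a nonzero solution of \eqref{var} has no multiple zero if it has the form $\varphi=\chi+k\,xq_x$, where $k\in\R$ and $\chi$ is $1$-periodic in $t$ and $2L$-periodic in $x$.} If $k=0$, count the zeros of $\varphi$ per period. If $k\ne0$, count them between the lines $x=\pm(2n+\frac12)L$. For large $n$ these lines carry no zeros, because $|q_x(t,\pm L/2)|$ is bounded away from zero. In both cases the count is nonincreasing and periodic in $t$, hence constant. The claim follows from (Z2).

Next we construct the family. Let $U^0(t,y)=q(t,Ly)$, and suppose that $F_U\Phi+\eta F_\ell=0$ at $(U^0,L)$, where $\Phi\in X$ and $\eta\in\R$. For every $\ell$, the function $q(t,\ell y)$ satisfies the differential equation $F(\cdot,\ell)=0$ pointwise. Differentiate this identity at $\ell=L$, multiply by $\eta$ and subtract. We find that
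\begin{equation}\label{phi}
\varphi(t,x)=\Phi(t,x/L)-(\eta/L)\,xq_x(t,x)
\end{equation}
solves \eqref{var}. It is even in $x$. If $\Phi(0,0)=0$, the origin is a multiple zero, so $\varphi\equiv0$ by the claim. As $xq_x$ is unbounded, this forces $\eta=0$ and $\Phi=0$.

Thus $G(U,\ell)=(F(U,\ell),U(0,0))$ has an injective derivative at $(U^0,L)$. The derivative is Fredholm of index $0$, so it is invertible. By the inverse function theorem,
\[
(U^s,\ell^s)=G^{-1}(0,q(0,0)+s),\qquad|s|\le s_0,
\]
is a $C^1$ curve for small $s_0$. After decreasing $s_0$, all $q^{s,y}$ are patterns. They lie in a common $\cA_M$ and depend continuously on $(s,y)$. Hence $\partial_s\zeta$ and $\partial_y\zeta$ are continuous in $(t,s,y)$.

Let $(\Phi,\eta)$ now be the derivative of the curve at $s=0$, and define $\varphi$ by \eqref{phi}. Then $\varphi=\partial_sq^{s,0}|_{s=0}$ and $\varphi(0,0)=1$. Since $\zeta_t(s,y)=E_{t,\ell^sy}(q^{s,0})$, at $s=0$ and $x=Ly$ we have
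\[
\partial_y\zeta_t=L\,E_{t,x}(q_x),\qquad\partial_s\zeta_t=E_{t,x}(\varphi)+\eta y\,E_{t,x}(q_x).
\]
If these were linearly dependent over $\R$, a nontrivial combination of $\varphi$ and $q_x$ would have a multiple zero. Such a combination solves \eqref{var}, and it is nonzero because $\varphi$ is even and $q_x$ is odd. This contradicts the claim. Decreasing $s_0$ again, we obtain that every $\zeta_t$ has nonzero Jacobian on $\Lambda=[-s_0,s_0]\times\R/2\Z$. In particular, each $E(\sigma_aq)=\zeta_0(0,a/L)$ is interior to $E(\cS)$.

Let $m$ be the image of normalized Lebesgue measure on $\Lambda$ under $(s,y)\mapsto q^{s,y}$. Its support contains all translates of $q$. It has the stated invariances, because
\[
\tau q^{s,y}=q^{s,y},\qquad\sigma_aq^{s,y}=q^{s,y+a/\ell^s},\qquad\rho_0q^{s,y}=q^{s,-y}.
\]
By compactness there are $c_0>0$ and a finite partition of $\Lambda$ into rectangles, on each of which $|\zeta_t(\xi)-\zeta_t(\xi')|\ge c_0|\xi-\xi'|$ for all $t$. So the preimage under $\zeta_t$ of any disc of radius $r$ has measure at most $Cr^2$. This gives \eqref{moment} for $x=0$, and homogeneity gives it for all $x$.
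\end{proof}

\begin{lem}\label{bif}
Let $p\in\cF$ with $\lambda(p)>0$. Then $p$ is a limit of patterns in some $\cA_M$, and there is an open disc $B_p$ centered at $E(p)$ such that $B_p\setminus\{E(p)\}\subset E(\cS)$.
\end{lem}

\begin{proof}
Put $a(t)=\partial_2f(t,p(t),0)$, $\lambda=\lambda(p)$ and $\ell_0=\pi/\sqrt\lambda$. We have $F(p,\ell)=0$ for all $\ell$. Since $\partial_3f(t,\xi,0)=0$ by (H2),
\[
F_U(p,\ell)=\partial_t-\ell^{-2}\partial_y^2-a(t).
\]
Expansion in a cosine series shows that the kernel of $F_U(p,\ell_0)$ is spanned by
\[
\Phi_0=\gamma(t)\cos\pi y,\qquad\gamma(t)=\exp\int_0^t(a-\lambda).
\]
The range is annihilated by integration against $\gamma(t)^{-1}\cos\pi y$. Hence it does not contain $F_{U\ell}(p,\ell_0)\Phi_0=-2\pi^2\ell_0^{-3}\Phi_0$.

These are the hypotheses of the theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR}. It provides a continuous curve $(U^s,\ell^s)$ of zeros of $F$ through $(p,\ell_0)$ with $U^s=p+s\Phi_0+o(s)$ in $X$. For small $s>0$ the solutions $q^{s,y}$ are patterns, and they tend to $p$ as $s\to0$. Moreover, uniformly in $y$,
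\[
\zeta_0(s,y)=E(p)+s\bigl(-\sqrt\lambda\sin\pi y+i\cos\pi y\bigr)+o(s).
\]
Fix a small $s_1>0$. The loop $\zeta_0(s_1,\cdot)$ has nonzero winding number about every point of a small disc $B_p$ centered at $E(p)$. As $s$ decreases to $0$, the loop contracts to $E(p)$. So every other point of $B_p$ equals $\zeta_0(s,y)=E(q^{s,y})$ for some $s\in(0,s_1]$ and some $y$.
\end{proof}

\subsection{Intersection of supports and patterns}\label{ss4}

\begin{prop}\label{flux}
Let $\mu$ be an invariant measure and $q\in\cS$. Then no element of $\supp\mu$ is tangent to $q$.
\end{prop}

\begin{proof}
Take $m$ from Lemma~\ref{family}, and choose $M$ so that $\cA_M$ carries both $\mu$ and $m$. For $u,v\in\cA_M$ write $W(t,x)=E_{t,x}(u-v)$. Define the averaged flux of zeros across $x=0$ by
\[
J(u)=\int\!\!\int_0^1\im\frac{W_t(t,0)}{W(t,0)}\,dt\,dm(v).
\]
By \eqref{moment}, the integrand is defined almost everywhere and is bounded in $L^{3/2}(dt\times m)$, uniformly in $u$. If $u_n\to u$, the integrands converge almost everywhere, hence in $L^1$. So $J$ is continuous on $\cA_M$. Reflecting both $u$ and $v$ replaces $W(t,0)$ by $-\overline{W(t,0)}$. Since $m$ is $\rho_0$-invariant,
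\begin{equation}\label{odd}
J(\rho_0u)=-J(u).
\end{equation}
Put $j(x)=\int J(\sigma_xu)\,d\mu(u)$. This function is bounded.

Let $Q=[-n,n]\times[x_1,x_2]$, where $n$ is a positive integer. By \eqref{moment}, $\oint_{\partial Q}|W|^{-1}$ is integrable with respect to $\mu\times m$. Since $W$ is Lipschitz, it follows that $W$ has no zero on $\partial Q$ for almost every pair. Integrate $\oint_{\partial Q}\im(dW/W)$ over all pairs, using Fubini's theorem. The contributions of the top and the bottom cancel by $\tau$-invariance. The sides give, by $\tau$-invariance and the homogeneity of $m$,
\begin{equation}\label{balance}
\iint\Bigl(\oint_{\partial Q}\im\frac{dW}W\Bigr)\,d\mu\,dm=2n\bigl(j(x_2)-j(x_1)\bigr).
\end{equation}
By Lemma~\ref{local}(ii), $j$ is nondecreasing.

This conclusion holds for every invariant measure on $\cA_M$. Apply it to the Dirac mass at $u\in(\cF\cup\cS)\cap\cA_M$. The function $x\mapsto J(\sigma_xu)$ is nondecreasing and periodic, hence constant. By \eqref{odd} it vanishes on $\Sigma(u)$, which is nonempty. Therefore $J=0$ on $(\cF\cup\cS)\cap\cA_M$.

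Return to $\mu$. Each limit $j(\pm\infty)$ is also a Ces\`aro limit, so it is the integral of $J$ against a far field of $\mu$. By Proposition~\ref{homog} both limits are zero. Thus $j\equiv0$.

Now apply \eqref{balance} and Lemma~\ref{local}(ii) to the squares $[-n,n]^2$. They show that the set of tangent pairs is $(\mu\times m)$-null. This set is open, so it does not meet $\supp\mu\times\supp m$.
\end{proof}

\subsection{Proof of Theorem \ref{dich}}\label{ss5}

\begin{proof}
Suppose (a) fails. An ergodic measure that charges $\cP$ is a Dirac mass. Hence $\mu$-almost every $u$ lies in $\supp\mu\setminus(\cF\cup\cS)$. By Lemmas~\ref{family} and~\ref{bif}, the set
\[
\Omega=E(\cS)\cup\bigcup_{p\in\cF\setminus\cF^-}B_p
\]
is open in $\C$. We claim that for such $u$ the curve $x\mapsto E(\sigma_xu)$ avoids $\Omega$.

If $E(\sigma_xu)=E(q)$ with $q\in\cS$, then $u$ is tangent to the pattern $\sigma_{-x}q$, contrary to Proposition~\ref{flux}. So the curve avoids $E(\cS)$, and with it every punctured disc $B_p\setminus\{E(p)\}$. If it met the center of such a disc, it would be constant by connectedness. Then $u(0,\cdot)\equiv p(0)$, and (Z1) would give $u=p$. This proves the claim.

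The open set $E^{-1}(\Omega)\subset\cA_M$ is thus null for every $(\sigma_x)_*\mu$, and hence for every far field of $\mu$. It contains all elements of $\cS$ and of $\cF\setminus\cF^-$ that lie in $\cA_M$. Proposition~\ref{homog} now gives (b).
\end{proof}

\section{Structure of invariant measures}\label{S5}

\subsection{Intersection principle for invariant measures}

The following lemma, together with Proposition~\ref{flux}, takes the place of the intersection principle of \cite{CZZ}.

\begin{lem}[Intersection principle]\label{IP}
Let $\mu,\mu'$ be invariant measures all of whose far fields are concentrated on $\cF^-$. Then no element of $\supp\mu$ is tangent to an element of $\supp\mu'$.
\end{lem}

\begin{proof}
Let $\cA_M$ carry both measures, and put $\nu=\mu\times\mu'$. For $\theta\in(0,1]$, the function
\[
\Psi_\theta(u,v)=\int_0^1\bigl(\theta+V_{u,v}(t,0)\bigr)_+^{3/2}\,dt
\]
is continuous on $\cA_M\times\cA_M$.

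Let $p,p'\in\cF^-\cap\cA_M$. For this pair $b=0$ by (H2), and $c$ is a $1$-periodic function of $t$ alone. Thus $V_{p,p'}=\int_0^1c\,dt$. If $p=p'$, this equals $\lambda(p)\le0$. If $p\ne p'$, it equals $0$, because $p-p'$ is a nonvanishing periodic solution of $w'=cw$. In both cases $\Psi_\theta(p,p')\le\theta^{3/2}$.

Consider a limit point of $\frac1{2R}\int_{-R}^R(\sigma_x\times\sigma_x)_*\nu\,dx$ as $R\to\infty$. Each of its marginals is the mean of two far fields, so it is concentrated on $\cF^-\times\cF^-$. Therefore
\begin{equation}\label{small}
\limsup_{R\to\infty}\frac1{2R}\int_{-R}^R\int\Psi_\theta(\sigma_xu,\sigma_xv)\,d\nu\,dx\le\theta^{3/2}.
\end{equation}

Now take any tangent pair, and let $\cU,\varepsilon,R_1$ be as in Lemma~\ref{visits}. Keep only the terms with $k=0$ in that lemma, and apply Proposition~\ref{count} at the radius $R'=R+R_1$. Integrating against the $(\tau\times\tau)$-invariant measure $\nu$, we obtain for large integers $R$
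\[
(2R+1)\,\nu(\cU)\le\frac2{\theta R'}\cdot3R'\int_{-AR'}^{AR'}\int\Psi_\theta(\sigma_xu,\sigma_xv)\,d\nu\,dx.
\]
Letting $R\to\infty$ and using \eqref{small} gives $\nu(\cU)\le6A\sqrt\theta$. Since $A$ and $\cU$ do not depend on $\theta$, we have $\nu(\cU)=0$. So the pair is not in $\supp\nu=\supp\mu\times\supp\mu'$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
The set $\cP_M$ is closed. By the ergodic decomposition, it suffices to show that $\mu(\cP_M)=1$ for every ergodic $\mu$ on $\cA_M$. This is clear in case (a) of Theorem~\ref{dich}.

In case (b), the far fields of $(\sigma_a)_*\mu$ and $(\rho_a)_*\mu$ are also concentrated on $\cF^-$, since they are far fields of $\mu$ or reflections of these. By Lemma~\ref{IP}, no $u\in\supp\mu$ is tangent to $\rho_au$ or to $\sigma_a\tau u$. Almost every $u$ is recurrent, so Lemma~\ref{rigid} gives $\tau u=u$ almost everywhere.
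\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The restriction map $\cA_M\to\cA_M^+$ is continuous and commutes with $\tau$. It is injective by (Z1). By a diagonal argument its image is $\bigcap_{n\ge0}\tau^n\cA_M^+$, and this set carries every $\tau$-invariant probability measure on $\cA_M^+$. By Theorem~\ref{A}, all such measures are supported in $\cP_M$.

We may assume that $\cU$ is open. If \eqref{dens} fails, there are $\delta>0$, $u_k\in\cA_M^+$ and $N_k\to\infty$ such that the empirical measure of $u_k,\tau u_k,\dots,\tau^{N_k-1}u_k$ gives mass at least $\delta$ to the closed set $\cA_M^+\setminus\cU$. A weak$^*$ limit point is invariant and has the same property, which is a contradiction.

By \eqref{dens}, $\cP_M$ is nonempty and the Ces\`aro means of $\operatorname{dist}(\tau^nu,\cP_M)$ tend to zero. This is equivalent to convergence to zero along a set of density one \cite[Theorem 1.20]{Wa}. Compactness of $\cP_M$ gives $\omega(u)\cap\cP_M\ne\emptyset$.
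\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $q,q'\in\cP$. Their Dirac masses are ergodic invariant measures. If one of the two solutions is a pattern, they are not tangent by Proposition~\ref{flux}. The same follows if one of them lies in $\cF\setminus\cF^-$, because it is then a limit of patterns (Lemma~\ref{bif}) and tangency is an open condition.

In the remaining case each solution lies in $\cF^-$ or outside $\cF\cup\cS$. The far fields of both Dirac masses are then concentrated on $\cF^-$, either trivially or by Theorem~\ref{dich}, and Lemma~\ref{IP} applies. So no two elements of $\cP$ are tangent. In particular $E$ is injective on $\cP$, and it is an embedding on the compact set $\cP_M$.

Lemma~\ref{rigid} now applies to every $q\in\cP$, and the four forms of $\Sigma(q)$ give the four types. For types (c) and (d), the limits $p_\pm=\lim_{a\to\pm\infty}\sigma_aq\in\cF$ exist by monotonicity. They coincide for type (c). Their Dirac masses are the far fields of the Dirac mass at $q$, so $p_\pm\in\cF^-$ by Theorem~\ref{dich}.
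\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{A}, $\tau$ is the identity on the support of every invariant measure. The variational principle \cite[Theorem 8.6]{Wa} gives zero topological entropy. A minimal set carries an invariant measure, so it contains a fixed point and consists of that point. Finally, the closure of the $\tau$-orbit of an almost periodic solution is minimal.
\end{proof}

\section{Application}\label{S6}

Consider the Cauchy problem
\begin{equation}\label{app}
u_t=d(t)u_{xx}+\beta(t)u_x+H(t,u),\qquad u(0,\cdot)=u_0,
\end{equation}
where $d>0$, $\beta$ and $H$ are $C^2$ and $1$-periodic in $t$. Assume that $\int_0^1\beta=0$, and that there is $\xi_0$ with $\xi H(t,\xi)<0$ for $|\xi|\ge\xi_0$. An example is the forced Allen--Cahn nonlinearity $H=a_0(t)+a_1(t)u-u^3$, with arbitrary $1$-periodic $C^2$ coefficients.

\begin{thm}
Let $u_0$ be any bounded continuous function on $\R$. Then the solution of \eqref{app} is global. There are a set $\mathcal J\subset\N$ of density one and uniformly bounded $1$-periodic solutions $q_n$ of the same equation such that, for every $R>0$,
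\[
\sup_{n\le t\le n+1,\ |x|\le R}|u(t,x)-q_n(t,x)|\to0\qquad\text{as }n\to\infty,\ n\in\mathcal J.
\]
\end{thm}

\begin{proof}
Comparison with large constants shows that $u$ is global and bounded. Interior estimates bound $u_x$ for $t\ge1$. Let $\bar d=\int_0^1d$, and write $u(t,x)=v(s,y)$ with
\[
s=\frac1{\bar d}\int_0^td,\qquad y=\frac1{\sqrt{\bar d}}\Bigl(x+\int_0^t\beta\Bigr).
\]
Replacing $t$ by $t+1$ replaces $s$ by $s+1$ and leaves $y$ unchanged. The function $v$ solves
\[
v_s=v_{yy}+\frac{\bar d}{d(t(s))}\,H(t(s),v),
\]
and this equation satisfies (H1) and (H2). Apply Theorem~\ref{B} to $\tau v$ and change variables back.
\end{proof}

\appendix

\section{Dropping rectangles}\label{appA}

\begin{proof}[Proof of Lemma~\ref{local}]
(i) Let $(t_0,x_0)$ be a multiple zero. By (Z1) there are $x_1<x_0<x_2$, arbitrarily close to $x_0$, such that $x_0$ is the only zero of $w(t_0,\cdot)$ in $[x_1,x_2]$. For small $\delta$, (Z2) applies on $[t_0-\delta,t_0+\delta]$. Since $z(t_0-\delta)$ is finite, multiple zeros occur in this rectangle at only finitely many times. After decreasing $\delta$, the rectangle contains no other multiple zero and is dropping.

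Conversely, a dropping rectangle contains a multiple zero, since otherwise $z$ would be constant by the implicit function theorem. A rectangle remains dropping under small uniform changes of $w$ and $w_x$. Hence tangency is an open condition.

(ii) The integral is the sum of the corresponding integrals over small dropping rectangles around the finitely many zeros of $W$ in $Q$. On the boundary of a dropping rectangle, $W$ is real exactly at the zeros of $w$. These lie on the top and the bottom, and at each of them
\[
\partial_x\arg W=\frac{w_x^2-ww_{xx}}{w_x^2+w^2}=1.
\]
Along the boundary, $\arg W$ therefore crosses $\pi\Z$ upward $z(t_1)$ times and downward $z(t_2)$ times. Its total increment is $\pi(z(t_1)-z(t_2))>0$.

(iii) The zeros divide the bottom into $z(t_1)+1$ intervals on which $w$ has alternating signs. Suppose each interval could be joined to the top by a path in $Q\cap\{w\ne0\}$. Paths from neighboring intervals are disjoint, so their endpoints on the top occur in the same order. This would give $z(t_2)\ge z(t_1)$.

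Hence some component $G$ of $Q\cap\{w\ne0\}$ meets the bottom and misses the top. It also misses the sides, because these carry no zeros and reach the top. So $G$ contains a segment between consecutive zeros on the bottom, and $G$ is open and closed in $\{w\ne0\}\cap\{t\ge t_1\}$.

Let $D$ be the nodal domain containing $G$, and assume without loss of generality that $w>0$ on $D$. Suppose $D\cap\{t\ge t_1\}\ne G$. Join $G$ to another point of this set by a simple polygonal arc in $D$. Some subarc $\Gamma$ lies in $\{t<t_1\}$ except for its two endpoints, which lie on $\{t=t_1\}$ and of which exactly one belongs to $G$.

Let $S$ be the segment between these endpoints. Put $\delta=\min_\Gamma w>0$ and $t_*=\min_\Gamma t$. The function $\delta e^{-K(t-t_*)}$ is a subsolution of \eqref{lin} and lies below $w$ on $\Gamma$. By the maximum principle, it lies below $w$ in the closed region bounded by $\Gamma\cup S$. Thus $w>0$ on $S$, and both endpoints belong to $G$. This contradiction shows that $D\cap\{t\ge t_1\}=G\subset Q$.
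\end{proof}

\section{A counterexample}\label{appB}

Theorems~\ref{A}, \ref{B} and~\ref{D} fail without (H2). Let $\phi$ be a nonconstant periodic solution of $\phi''+\phi-\phi^3=0$, with minimal period $L$. For a constant $\beta\notin L\Z$, the function $u(t,x)=\phi(x+\beta t)$ is a bounded solution of
\[
u_t=u_{xx}+\beta u_x+u-u^3,
\]
and this equation satisfies (H1). Since $\tau u=\sigma_\beta u$, the period map acts on the circle of translates of $u$ as a nontrivial rotation. This circle contains $\omega(u)$ and carries an invariant measure, but it contains no $1$-periodic solution. For $\beta=L/2$ we have $\tau^2u=u\ne\tau u$.

\end{document}
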